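\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Non-recurrence along Lacunary Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson, del Junco, Lema\'nczyk and Rosenblatt asked whether every
lacunary sequence is a sequence of non-recurrence for some weakly
mixing transformation. We show that the answer is yes for almost every
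lacunary sequence. The transformation is a Poisson suspension, and when
the ratios are bounded it almost surely cannot be Gaussian. We also show
that the answer is no among infinitely divisible systems: every weakly
mixing one is recurrent along $2^k+k$. The question for arbitrary
sequences and arbitrary weakly mixing transformations is not decided
here.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e's theorem forces a set of positive measure to return to
itself, but it leaves room for long lists of times at which no return
takes place. A sequence $(n_k)$ of positive integers is a
\textbf{sequence of non-recurrence} for a probability-preserving
transformation $T$ if some set $A$ of positive measure satisfies
$\mu(A\cap T^{n_k}A)=0$ for all $k$. It is \textbf{lacunary} if
$\inf_k n_{k+1}/n_k>1$. For every lacunary sequence there is an $\alpha$
with
\begin{equation}\label{E:rotation}
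\inf_k\|n_k\alpha\|>0,
\end{equation}
where $\|\cdot\|$ is the distance to $\Z$; see \cite{dM}, \cite{Pol}
and \cite{Kat}. Every lacunary sequence is therefore a sequence of
non-recurrence for a rotation. Bergelson, del Junco, Lema\'nczyk and
Rosenblatt \cite{BJLR} asked whether the rotation can always be replaced
by a weakly mixing transformation, and showed that it can if the
sequence grows fast enough. Grivaux \cite{Gri} proved this when
$n_{k+1}/n_k\to\infty$, and also for translates of sequences with
$n_k\mid n_{k+1}$. Recently Liu \cite{Liu} proved non-recurrence under a
more general divisibility condition, which covers finitely generated
multiplicative semigroups. Grivaux and Liu both use Gaussian systems.
When the ratios $n_{k+1}/n_k$ are bounded, all the positive results
known to us depend on arithmetic structure in the sequence.

We answer the question for random lacunary sequences, and we answer its
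restriction to infinitely divisible systems. We do not settle it in
full. In particular, we do not know whether $2^k+k$ is a sequence of
non-recurrence for some weakly mixing transformation outside that class.

Our approach is related to an idea of James, Koberda, Lindsey, Silva and Speh
\cite[Lemma 4.3]{JKLSS}. Suppose that $T$ is weakly mixing and that
$T^{n_k}C\cap D=\emptyset$ for all $k$. Since the maps $T^{n_k}$ commute
with $T$, one can intersect translates of $C$ and unite translates of
$D$. This produces nested sets with $T^{n_k}C_i\subset X\setminus D_i$
and $\mu(X\setminus D_i)\to0$, which in \cite{JKLSS} serve to build a
metric for which $T$ is not strongly sensitive. If $\mu(X\setminus D_i)$
stays comparable to $\mu(C_i)$, then after rescaling one is looking at a
set in an infinite measure space whose images all lie in one set of
finite measure. This picture has two analogues below. In infinite
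measure, a tightness argument allows the maps $T^{n_k}$ to be
composed, and this yields an obstruction. Conversely, for typical
sequences we build such nested sets directly.

Section~\ref{S:2} gives a criterion for light mixing along a sequence in
Gaussian and Poisson systems. In Section~\ref{S:3} we show that every
weakly mixing infinitely divisible system is recurrent along $a^k+p(k)$,
for any integer $a\ge2$ and any nonconstant $p\in\Z[x]$. In
Section~\ref{S:4} we show that, almost surely, every weakly mixing
Gaussian system is recurrent along a random lacunary sequence with
bounded ratios. Section~\ref{S:5} contains the main result,
Theorem~\ref{T:main}: a random lacunary sequence is almost surely a
sequence of non-recurrence for a weakly mixing Poisson suspension. In
particular, every lacunary sequence $(m_k)$ acquires this property after
its terms are moved by at most $m_k^\delta$, for any prescribed
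$\delta>0$.

All measure spaces are standard, and all transformations are invertible
and measure-preserving. We write $\T=\mathbb R/\Z$ and
$e(t)=e^{2\pi it}$, and $|\cdot|$ denotes cardinality or Haar measure. A
$\sigma$-finite system $(Y,\nu,R)$ is \textbf{null} if it has no
invariant set of finite positive measure. Its \textbf{Poisson
suspension} is the action of $R$ on the Poisson point process of
intensity $\nu$. The suspension is weakly mixing exactly when $R$ is
null \cite{Roy}. The \textbf{Gaussian system} of an orthogonal operator
$O$ on a separable real Hilbert space $H$ is weakly mixing exactly when
$O$ has continuous spectrum.

\begin{definition}
The class $\cI$ consists of all factors of products of a weakly mixing
Gaussian system and a weakly mixing Poisson suspension. Either component
may be trivial.
\end{definition}

The shift of every ergodic stationary infinitely divisible process
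belongs to $\cI$; see \cite{Mar} and \cite{Roy}.

\begin{definition}
A \textbf{lacunary scheme} is a sequence of nonempty finite intervals
$I_k$ of positive integers with $\inf_k(\min I_{k+1}/\max I_k)>1$. Its
\textbf{random sequence} is obtained by choosing $n_k\in I_k$ uniformly
and independently. The scheme is \textbf{wide} if
$\liminf_k|I_k|^{1/k}>1$.
\end{definition}

\begin{example}\label{X:scheme}
Let $(m_k)$ be lacunary and let $0<\delta<1$. Put
$I_k=[m_k,m_k+m_k^\delta]\cap\Z$ for all large $k$, and $I_k=\{m_k\}$
for the remaining $k$. This is a wide lacunary scheme. If $m_{k+1}/m_k$
is bounded, then $\max I_k\le\Lambda^k$ for some $\Lambda$.
\end{example}

\begin{definition}
A sequence $(n_k)$ is \textbf{confined} if there are a null system
$(Y,\nu,R)$ and a set $B$ with $\nu(B)>0$ and
$\nu\bigl(\bigcup_kR^{n_k}B\bigr)<\infty$.
\end{definition}

\begin{proposition}\label{P:confined}
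A confined lacunary sequence is a sequence of non-recurrence for a
weakly mixing Poisson suspension.
\end{proposition}

\begin{proof}
Take $R$ and $B$ as in the definition and $\alpha$ as in
\eqref{E:rotation}. Let $R'(y,t)=(Ry,t+\alpha)$ on $Y\times\T$, with
product measure $\nu'$. This system is null. Indeed, an invariant set
$W$ of finite positive measure would give a nonzero integrable
$R$-invariant function $y\mapsto|\{t:(y,t)\in W\}|$, and one of its
level sets would contradict the nullity of $R$.

Let $J$ be an arc of positive length less than $\inf_k\|n_k\alpha\|$,
and put $B_0=B\times J$ and $B_1=\bigcup_k(R')^{n_k}B_0$. These sets are
disjoint and have finite positive measure. In the suspension $T$ of
$R'$, let $A$ be the set of configurations with at least one point in
$B_0$ and no point in $B_1$. Its measure is
$(1-e^{-\nu'(B_0)})e^{-\nu'(B_1)}>0$. Every configuration in $T^{n_k}A$
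has a point in $B_1$, so $A\cap T^{n_k}A=\emptyset$.
\end{proof}

\section{Weak Limits and Light Mixing along Sequences}\label{S:2}

Let $(X,\mu,T)$ be the product of the Gaussian system of $(H,O)$ and the
Poisson suspension of $(Y,\nu,R)$. Put $Uf=f\circ R$ on $L^2(Y,\nu)$. An
operator $N$ on $L^2(Y,\nu)$ is \textbf{doubly substochastic} if it
preserves positivity and contracts the $L^1$ and $L^\infty$ norms. In
that case $N1$ and $N^*1$ are defined by monotone limits and take values
in $[0,1]$.

We use the following standard facts on second quantization; see
\cite[Chapter 4]{Jan}, \cite{Sur} and \cite{DFLP}. The space
$L^2(X,\mu)$ is the symmetric Fock space over $H\oplus L^2(Y,\nu)$, so
each contraction $K$ of $H\oplus L^2(Y,\nu)$ induces a contraction
$\Gamma(K)$ of $L^2(X,\mu)$.
\begin{enumerate}
\item[(F1)] The map $\Gamma$ respects products and adjoints, and it is
continuous for the weak operator topologies. Moreover $\Gamma(K)1=1$,
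$\Gamma(0)f=\int f\,d\mu$ and $\Gamma(O\oplus U)f=f\circ T$.
\item[(F2)] If $M$ is a contraction of $H$ and $N$ is doubly
substochastic, then $\Gamma(M\oplus N)$ preserves positivity.
\end{enumerate}
Let $\cK$ be the closure of $\{(O^n,U^n):n\in\Z\}$ in the weak operator
topology. It is compact and metrizable. If $(M,N)\in\cK$, then $N$ is
doubly substochastic and commutes with $U$ and with multiplication by
bounded $R$-invariant functions. In particular, $N1$ and $N^*1$ are
$R$-invariant. For measurable $C,D\subset X$, define
\[
\Phi_{C,D}(M,N)=\langle\Gamma(M\oplus N)1_D,1_C\rangle .
\]
This function is continuous on $\cK$, and
$\Phi_{C,D}(O^n,U^n)=\mu(T^nC\cap D)$.

The next lemma is due to Simon \cite{Sim}. We include its short proof.

\begin{lemma}\label{L:simon}
Let $(P_t)_{t\ge0}$ be a strongly continuous semigroup of self-adjoint,
positivity-preserving contractions of $L^2(X,\mu)$. Suppose that
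$P_t1=1$ and that $P_tf\to\int f\,d\mu$ weakly as $t\to\infty$. Then
$\langle P_tf,g\rangle>0$ for all $t>0$ and all nonzero $f,g\ge0$.
\end{lemma}

\begin{proof}
Put $\varphi(t)=\langle P_tf,g\rangle\ge0$. If $\varphi(t)>0$, then
$h=\min(P_tf,g)$ is nonzero, and for $s>0$
\[
\varphi(t+s)\ge\langle P_sh,h\rangle=\|P_{s/2}h\|_2^2
\ge\Bigl(\int h\,d\mu\Bigr)^2>0.
\]
So if $\varphi(t_0)=0$ for some $t_0>0$, then $\varphi$ vanishes on
$(0,t_0]$. By the spectral theorem $\varphi$ is analytic on
$(0,\infty)$, so it vanishes identically. This contradicts
$\varphi(t)\to\int f\,d\mu\int g\,d\mu>0$.
\end{proof}

For a contraction $M$, write
\[
E(M)=\{\xi:\|M\xi\|=\|\xi\|\}=\ker(I-M^*M).
\]

\begin{proposition}\label{P:positive}
Let $(M,N)\in\cK$. Suppose that $E(M)=\{0\}$, and that $N1<1$ and
$N^*1<1$ almost everywhere. Then $\Phi_{C,D}(M,N)>0$ for all sets $C$
and $D$ of positive measure.
\end{proposition}

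\begin{proof}
Let $|M|=(M^*M)^{1/2}$, and put
\[
A=\tfrac12(I+|M|),\qquad a=\tfrac12\bigl(1+\max(N1,N^*1)\bigr).
\]
We have $\frac12I\le A\le I$, and $1$ is not an eigenvalue of $A$. The
function $a$ is invariant, and $\frac12\le a<1$. Hence $A^t\oplus a^t$,
where $a^t$ acts by multiplication, is a norm continuous semigroup that
tends strongly to $0$ as $t\to\infty$. By (F1) and (F2),
Lemma~\ref{L:simon} applies to $P_t=\Gamma(A^t\oplus a^t)$.

The operator $M'=MA^{-1}$ is a contraction, because
$\|M'\xi\|=\||M|A^{-1}\xi\|$ and $2x/(1+x)\le1$ on $[0,1]$. The operator
$N'=Na^{-1}=a^{-1}N$ is doubly substochastic, because $N1\le a$ and
$N^*1\le a$. Thus $g=\Gamma(M'\oplus N')^*1_C$ is nonnegative and has
integral $\mu(C)>0$. Since $\Gamma(M\oplus N)=\Gamma(M'\oplus N')P_1$,
we obtain $\Phi_{C,D}(M,N)=\langle P_11_D,g\rangle>0$.
\end{proof}

Thus $T$ is lightly mixing along any sequence of times for which
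$(O^n,U^n)$ converges to such a pair.

\section{Non-recurrence and Linear Relations}\label{S:3}

We keep the notation of Section~\ref{S:2}. Linear relations among the
terms of a sequence were used in \cite{BJLR} to rule out rigidity. Here
we use them to rule out non-recurrence. By Proposition~\ref{P:positive},
a weak limit along a sequence of non-recurrence must have a part on
which it loses no mass. The next two lemmas show that two suitably
related limits cannot share such a part.

\begin{lemma}\label{L:gauss}
Let $(u_k)$ and $(v_k)$ be integer sequences and let $h\ge1$ be an
integer. If $O^{u_k}\to M$, $O^{v_k}\to M'$ and $O^{v_k-hu_k}\to0$
weakly, then $E(M)\perp E(M')$.
\end{lemma}

\begin{proof}
Weak limits of powers of $O$ commute with one another, and $M^*$ and
$M'^*$ are such limits. The projection onto $E(M)$ is the strong limit
of $(M^*M)^j$. It therefore commutes with $M$ and with the projection
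onto $E(M')$, and it suffices to show that $E(M)\cap E(M')=\{0\}$.

Let $\xi$ lie in this intersection. Weak convergence without loss of
norm is strong convergence, so $O^{u_k}\to M$ strongly on $E(M)$. As
$E(M)$ is $M$-invariant, $O^{hu_k}\xi\to M^h\xi$ in norm. Likewise
$O^{v_k}\xi\to M'\xi$ in norm. Hence
\[
\|\xi\|^2=\langle O^{v_k-hu_k}O^{hu_k}\xi,O^{v_k}\xi\rangle
=\langle O^{v_k-hu_k}M^h\xi,M'\xi\rangle+o(1)\longrightarrow0.
\qedhere
\]
\end{proof}

The following lemma resembles, in infinite measure, the
enlargement in \cite{JKLSS}. The property of losing no mass passes from
a set to its translates, and so to an invariant set. On that set it can
be iterated.

\begin{lemma}\label{L:poisson}
Let $(u_k)$ and $(v_k)$ be integer sequences and let $h\ge1$ be an
integer. Suppose that $U^{u_k}\to N$, $U^{v_k}\to N'$ and
$U^{v_k-hu_k}\to0$ weakly. Then the sets $\{N1=1\}$ and $\{N'1=1\}$ are
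disjoint mod $\nu$, and so are $\{N^*1=1\}$ and $\{N'^*1=1\}$.
\end{lemma}

\begin{proof}
The set $W=\{N1=1\}\cap\{N'1=1\}$ is invariant. Call a sequence $(w_k)$
\emph{tight} if, for every $B\subset W$ of finite measure and every
$\varepsilon>0$, there is a set $B'\subset W$ of finite measure with
$\nu(R^{w_k}B\setminus B')<\varepsilon$ for all large $k$.

Let $W_j$ be sets of finite measure increasing to $W$. Then
\[
\lim_{k\to\infty}\nu(R^{u_k}B\cap W_j)=\int_BN1_{W_j}\,d\nu .
\]
As $j\to\infty$, the functions $N1_{W_j}$ increase to $1_WN1=1_W$, so
the right side increases to $\nu(B)$. Thus $(u_k)$ is tight, and
similarly $(v_k)$ is tight. A sum of two tight sequences is tight,
because
\[
R^{w_k+w_k'}B\setminus B''\subset
R^{w_k'}(R^{w_k}B\setminus B')\cup(R^{w_k'}B'\setminus B'').
\]
In particular $(hu_k)$ is tight.

Suppose that $\nu(W)>0$, and take $B\subset W$ with $0<\nu(B)<\infty$.
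Choose $B'$ of finite measure so that, for all large $k$, the set
$B_k=B\cap R^{-hu_k}B'\cap R^{-v_k}B'$ has measure at least $\nu(B)/2$.
Then $R^{hu_k}B_k\subset B'\cap R^{-(v_k-hu_k)}B'$, and so
\[
\langle U^{v_k-hu_k}1_{B'},1_{B'}\rangle\ge\nu(B)/2 .
\]
This contradicts $U^{v_k-hu_k}\to0$. The statement about adjoints
follows on replacing $u_k$ and $v_k$ by $-u_k$ and $-v_k$.
\end{proof}

\begin{theorem}\label{T:relations}
Let $(n_k)$ be a sequence of integers. Suppose that for every $d\ge1$
there is an integer $h_d\ge1$ such that
\begin{equation}\label{E:weyl}
\lim_{L\to\infty}\frac1L\sum_{k=1}^Le\bigl(\alpha(n_{k+d}-h_dn_k)\bigr)=0
\quad\text{for every irrational }\alpha .
\end{equation}
If $T\in\cI$ and $C$ and $D$ have positive measure, then
$\mu(T^{n_k}C\cap D)>0$ for all $k$ outside a set of density zero.
\end{theorem}

\begin{proof}
The conclusion passes to factors, so we may assume that $T$ is a weakly
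mixing product as in Section~\ref{S:2}. Then $V=O\oplus U$ has
continuous spectrum.

Fix $d\ge1$ and $i\ge0$, and put $w_k=n_{k+i+d}-h_dn_{k+i}$. If $\sigma$
is the spectral measure of a vector $\xi$ in the complexified space,
then
\[
\frac1L\sum_{k=1}^L|\langle V^{w_k}\xi,\xi\rangle|^2
=\iint\frac1L\sum_{k=1}^Le\bigl(w_k(s-t)\bigr)\,d\sigma(s)\,d\sigma(t)
\longrightarrow0
\]
by \eqref{E:weyl}, since $s-t$ is irrational for
$\sigma\times\sigma$-almost every $(s,t)$. Diagonalizing over $d$, $i$
and a countable dense set of vectors, we find a set $J$ of density one
such that, for all $d$ and $i$,
\begin{equation}\label{E:J}
V^{n_{k+i+d}-h_dn_{k+i}}\to0\quad\text{weakly as }k\to\infty,\ k\in J .
\end{equation}

Suppose that $\{k:\mu(T^{n_k}C\cap D)=0\}$ has positive upper density.
In the compact metrizable space $\cK^{\{0,1,2,\dots\}}$ consider the
points
\[
x_k=\bigl((O^{n_{k+i}},U^{n_{k+i}})\bigr)_{i\ge0}.
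\]
The shift sends $x_k$ to $x_{k+1}$. Along a suitable sequence of values
of $L$, the measures $\frac1L\sum_{k\le L}\delta_{x_k}$ therefore
converge to a shift-invariant probability measure $P$ that gives
positive measure to the closed set
\[
F=\bigl\{((M_i,N_i))_{i\ge0}:\Phi_{C,D}(M_0,N_0)=0\bigr\}.
\]

Let $x=((M_i,N_i))_{i\ge0}$ lie in the support of $P$. Every
neighborhood of $x$ contains $x_k$ for a set of $k$ of positive upper
density. Hence $x$ is a limit of points $x_k$ with $k\to\infty$ in $J$.
By \eqref{E:J}, Lemmas~\ref{L:gauss} and~\ref{L:poisson} apply along
these $k$ with $u_k=n_{k+i}$, $v_k=n_{k+i+d}$ and $h=h_d$. So the spaces
$E(M_i)$ are pairwise orthogonal, the sets $\{N_i1=1\}$ are pairwise
disjoint, and the sets $\{N_i^*1=1\}$ are pairwise disjoint.

Fix $\xi\in H$ and a set $B\subset Y$ of finite measure, and define
\[
\psi(M,N)=\|\operatorname{proj}_{E(M)}\xi\|^2
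+\nu(B\cap\{N1=1\})+\nu(B\cap\{N^*1=1\}).
\]
This is a Borel function on $\cK$, since its three terms are the infima
over $j$ of $\langle(M^*M)^j\xi,\xi\rangle$, $\int_B(N1)^j\,d\nu$ and
$\int_B(N^*1)^j\,d\nu$. We have shown that
\[
\sum_{i\ge0}\psi(M_i,N_i)\le\|\xi\|^2+2\nu(B)\qquad P\text{-almost surely}.
\]
All terms of this series have the same integral with respect to $P$, so
$\psi(M_0,N_0)=0$ almost surely. Let $\xi$ run through a countable dense
set and $B$ through a countable cover of $Y$. It follows that
$(M_0,N_0)$ almost surely satisfies the hypotheses of
Proposition~\ref{P:positive}. Hence $P(F)=0$, a contradiction.
\end{proof}

\begin{corollary}\label{C:examples}
Let $a\ge2$ be an integer. The conclusion of Theorem~\ref{T:relations}
holds in the following cases.
\begin{enumerate}
\item For $n_k=a^k+p(k)$, where $p\in\Z[x]$ is nonconstant.
\item Almost surely for $n_k=a^k+r_k$, where the $r_k$ are independent
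and uniform on $\{0,\dots,\ell_k-1\}$, with $\ell_k\to\infty$ and
$\log\ell_k=o(k)$.
\end{enumerate}
In particular, the lacunary sequence $(2^k+k)$ is not a sequence of
non-recurrence for any transformation in $\cI$.
\end{corollary}

\begin{proof}
Take $h_d=a^d$. In the first case $n_{k+d}-a^dn_k=p(k+d)-a^dp(k)$ is a
nonconstant polynomial in $k$, and \eqref{E:weyl} is Weyl's theorem.

In the second case fix $d$, put $w_k=r_{k+d}-a^dr_k$, and let
\[
\varphi_L(\alpha)=\frac1L\sum_{k=1}^L
\bigl(e(\alpha w_k)-\Exp\,e(\alpha w_k)\bigr).
\]
The variables $w_k$ for which $\lfloor k/d\rfloor$ has a given parity
are independent. By Hoeffding's inequality,
$\Prob(|\varphi_L(\alpha)|>\varepsilon)\le8e^{-c\varepsilon^2L}$ for an
absolute constant $c>0$. The function $\varphi_L$ has a deterministic
Lipschitz bound $e^{o(L)}$. A union bound over a net of size $e^{o(L)}$
and the Borel--Cantelli lemma show that
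$\sup_\alpha|\varphi_L(\alpha)|\to0$ almost surely. For irrational
$\alpha$ we also have
\[
|\Exp\,e(\alpha w_k)|\le|\Exp\,e(\alpha r_{k+d})|
\le\frac1{2\ell_{k+d}\|\alpha\|}\longrightarrow0.
\]
This proves \eqref{E:weyl}.
\end{proof}

The polynomial in the first case must be nonconstant, since translates
of $(a^k)$ are sequences of non-recurrence for weakly mixing Gaussian
systems \cite{Gri}.

\section{Non-recurrence for Gaussian Transformations}\label{S:4}

We next show that Gaussian systems also fail for typical sequences with
bounded ratios. Call $\alpha\in\T^r$ \textbf{totally irrational} if
$1,\alpha_1,\dots,\alpha_r$ are linearly independent over $\mathbb Q$.
Throughout this section, $(n_k)$ is the random sequence of a lacunary
scheme with $|I_k|\to\infty$ and $\max I_k\le\Lambda^k$ for some
$\Lambda>1$.

\begin{lemma}\label{L:count}
Almost surely the following holds. For every $r\ge1$, every totally
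irrational $\alpha\in\T^r$, every closed $W\subset\T^r$ and every $w$
with $|W|<w<1$, the set $\{k:n_k\alpha\in W\}$ has upper density at most
\[
\frac{\log(2\Lambda^r)}{\log(1/w)} .
\]
\end{lemma}

\begin{proof}
Fix the following data: integers $r,\ell\ge1$; a finite union
$W_0\subset\T^r$ of closed boxes with rational vertices; and positive
rationals $\gamma,w_1,\beta$ with $w_1<1$ and $2\Lambda^rw_1^\beta<1$.
There are countably many such choices. Let $W_1$ be the closed
$\gamma$-neighborhood of $W_0$ in the maximum metric. Let $G$ be the set
of $\alpha\in\T^r$ such that, in every interval of at least $\ell$
integers, the proportion of $n$ with $n\alpha\in W_1$ is at most $w_1$.

For each $L$, choose a $\gamma\Lambda^{-L}$-dense subset $G_L$ of $G$
with $|G_L|\le(\Lambda^L/\gamma+1)^r$. Choose $k_0$ so that
$|I_k|\ge\ell$ for $k\ge k_0$. For $\alpha'\in G_L$, the events
$n_k\alpha'\in W_1$ with $k_0\le k\le L$ are independent, and each has
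probability at most $w_1$. So the probability that at least $\beta L$ of
them occur for some $\alpha'\in G_L$ is at most
\[
(\Lambda^L/\gamma+1)^r\,2^Lw_1^{\beta L},
\]
which is summable in $L$. If $\alpha\in G$ is within
$\gamma\Lambda^{-L}$ of $\alpha'$ and $k\le L$, then $n_k\alpha\in W_0$
implies $n_k\alpha'\in W_1$. Hence, almost surely, for all choices of
the data and all $\alpha\in G$, the set $\{k:n_k\alpha\in W_0\}$ has
upper density at most $\beta$.

Now let $\alpha$, $W$ and $w$ be as in the statement. Choose
$W_0\supset W$, $\gamma$ and $w_1$ so that $|W_1|<w_1<w$. Rotation by
$\alpha$ is uniquely ergodic and $W_1$ is closed, so $\alpha\in G$ when
$\ell$ is large enough. Every rational
$\beta>\log(2\Lambda^r)/\log(1/w)$ is then admissible.
\end{proof}

\begin{theorem}\label{T:gaussian}
Almost surely the following holds. For every weakly mixing Gaussian
system $T$ and all sets $C$ and $D$ of positive measure,
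$\mu(T^{n_k}C\cap D)>0$ for all $k$ outside a set of density zero.
\end{theorem}

\begin{proof}
Fix a sequence for which Lemma~\ref{L:count} holds, and suppose that the
conclusion fails for $T$, $C$ and $D$. Let $\sigma$ be a probability
measure of maximal spectral type for the operator $O$ defining $T$. It
is continuous. Put $e_n(t)=e(nt)$, and give the unit ball of
$L^\infty(\sigma)$ the weak-$*$ topology, which is compact and
metrizable. If $e_n\to m$ along a sequence, then $O^n\to m(O)$ weakly
along that sequence. Moreover, $E(m(O))=\{0\}$ whenever $|m|<1$ almost
everywhere.

Along some infinite set $\mathcal L$ of values of $L$, the measures
$\frac1L\sum_{k\le L}\delta_{e_{n_k}}$ converge to a probability measure
$P$ that gives positive measure to the set of $m$ in its support with
$\langle\Gamma(m(O))1_D,1_C\rangle=0$. By Proposition~\ref{P:positive},
with trivial Poisson component, each such $m$ has $\sigma\{|m|=1\}>0$.
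So there is a $\theta>0$ such that the Borel set
\[
F=\{m:\sigma\{|m|=1\}>2\theta\}
\]
has $P(F)>\theta$. Choose $0<\varepsilon\le\frac12$ so small that
\begin{equation}\label{E:epsilon}
\frac\theta2\Bigl(\frac\theta2\log\frac1\varepsilon-\log2\Bigr)>\log\Lambda .
\end{equation}

Let $m\in F$ and $Z=\{|m|=1\}$. For unimodular $g$ we have
\[
\int_Z|g-m|^2\,d\sigma=2\sigma(Z)-2\operatorname{Re}\int_Zg\overline m\,d\sigma ,
\]
which tends to zero as $g\to m$ in the weak-$*$ topology. So $m$ has an
open neighborhood in which every unimodular $g$ satisfies
$\sigma\{|g-m|\le\varepsilon\}>\theta$. Finitely many of these
neighborhoods, say those of $m_1,\dots,m_Q$, cover a set of $P$-measure
greater than $\theta$. Consequently, for all large $L\in\mathcal L$,
more than $\theta L$ of the indices $k\le L$ satisfy
\begin{equation}\label{E:close}
\sigma\{|e_{n_k}-m_q|\le\varepsilon\}>\theta\quad\text{for some }q\le Q .
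\end{equation}

Fix Borel versions of the $m_q$, and let $r\ge8/\theta$. For
$\alpha\in\T^r$, let $W(\alpha)$ be the set of $z\in\T^r$ such that, for
some $q\le Q$, at least $\theta r/2$ of the indices $i$ satisfy
$|e(z_i)-m_q(\alpha_i)|\le\varepsilon$. This set is closed. Each of these
inequalities restricts $z_i$ to a set of measure at most $\varepsilon$,
so
\[
|W(\alpha)|<w:=2^{r+1}Q\,\varepsilon^{\theta r/2}.
\]

Choose $\alpha$ at random with law $\sigma^r$. If $k$ satisfies
\eqref{E:close}, then Chebyshev's inequality shows that
$n_k\alpha\in W(\alpha)$ with probability at least $\frac12$. By the
reverse Fatou lemma, the upper density of $\{k:n_k\alpha\in W(\alpha)\}$
has expectation at least $\theta/2$. As $\sigma$ is continuous, $\alpha$
is almost surely totally irrational. So this upper density is at least
$\theta/2$ for some totally irrational $\alpha$. For large $r$ we have
$w<1$ by \eqref{E:epsilon}, and Lemma~\ref{L:count} gives
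\[
\frac\theta2\,\log\frac1w\le\log(2\Lambda^r).
\]
The number $Q$ does not depend on $r$. Dividing by $r$ and letting
$r\to\infty$ contradicts \eqref{E:epsilon}.
\end{proof}

\section{Infinite Measure Spaces}\label{S:5}

We now construct the null systems required by
Proposition~\ref{P:confined}. The idea is to give each sum
$\sum_ka_kn_k$, with integers $a_k\ge0$, a weight proportional to
$\lambda^{\sum a_k}$. The level sets of the resulting weight function
form a nested family, and adding any $n_k$ moves each of them at most
one step outward. They take the place of the sets $C_i$ and
$X\setminus D_i$ described in the introduction. Slow growth of the sums
of a sparse set is a familiar theme in the study of essential components
\cite{Ruz}, and weights of this kind arise from time-dependent random
walks \cite{CW}.

For $\eta>0$ and $c\ge0$, call a finitely supported integer sequence
$(b_k)_{k\ge1}$ \textbf{$(\eta,c)$-admissible} if
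\[
\sum_{k\le j}|b_k|\le\eta j+c\qquad\text{for all }j\ge1 .
\]
Let $V(\eta,c)$ be the set of all sums $\sum_kb_kn_k$ with $(b_k)$
admissible. We say that $(n_k)$ is \textbf{thin} if there is an $\eta>0$
such that $V(\eta,c)$ has density zero in $\Z$ for every $c$.

\begin{lemma}\label{L:weights}
If $(n_k)$ is thin, then there are a $\lambda\in(0,1)$ and probability
vectors $f_m$ on $\Z$, $m\ge1$, with the following properties.
\begin{enumerate}
\item $f_m(x+n_k)\ge\lambda f_m(x)$ for all $x\in\Z$ and $k\le m$.
\item For every $\varepsilon>0$ there is a set $V\subset\Z$ of density
zero such that
\[
\sum_{x\in\Z}\min\bigl(f_m(x),f_m(x-t)\bigr)\le\varepsilon
\qquad\text{for all }t\notin V\text{ and all }m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eta$ as in the definition of thinness, and choose $\lambda$ with
$\lambda/(1-\lambda)<\eta/2$. Let $a_1,a_2,\dots$ be independent random
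variables with $\Prob(a_k=j)=(1-\lambda)\lambda^j$ for $j\ge0$. Let
$f_m$ be the distribution of $S_m=\sum_{k\le m}a_kn_k$. Increasing $a_k$
by one is an injective operation on outcomes $(a_1,\dots,a_m)$. It
multiplies the probability by $\lambda$ and adds $n_k$ to $S_m$. This
proves (1).

Let $G_c$ be the event that $\sum_{k\le j}a_k\le(\eta j+c)/2$ for all
$j$. Since $\Exp\,a_k<\eta/2$, the strong law of large numbers gives
$\Prob(G_c)\to1$ as $c\to\infty$. Choose $c$ with
$\Prob(G_c)\ge1-\varepsilon/2$, and put $V=V(\eta,c)$. Write
$f_m=g_m+h_m$, where $g_m(x)=\Prob(\{S_m=x\}\cap G_c)$. Then $h_m\ge0$
and $\sum_xh_m(x)\le\varepsilon/2$.

If $g_m(x)$ and $g_m(x-t)$ are both positive, then
$t=\sum_{k\le m}(a_k-a_k')n_k$ for two sequences $a$ and $a'$ in $G_c$,
and so $t\in V$. Hence for $t\notin V$ and every $x$,
\[
\min\bigl(f_m(x),f_m(x-t)\bigr)\le h_m(x)+h_m(x-t).
\]
Summing over $x$ proves (2).
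\end{proof}

\begin{proposition}\label{P:thin}
Every thin sequence is confined.
\end{proposition}

\begin{proof}
Let $Y$ be the space of nonempty subsets of $\Z$, with the topology
inherited from $\{0,1\}^\Z$. It is locally compact and second countable.
Let $Ry=y-1$ and $B=\{y:0\in y\}$. The sets $R^tB=\{y:-t\in y\}$ are
compact and open, and they cover $Y$.

Take $\lambda$ and $f_m$ from Lemma~\ref{L:weights}. For $u>0$, the set
$E_{m,u}=\{x:f_m(x)>u\}$ is finite, and
\begin{equation}\label{E:nested}
\int_0^\infty|E_{m,u}|\,du=1,\qquad
E_{m,u}+n_k\subset E_{m,\lambda u}\quad(k\le m).
\end{equation}
Define an $R$-invariant measure on $Y$ by
\[
\nu_m(A)=\int_0^\infty\bigl|\{x\in\Z:E_{m,u}-x\in A\}\bigr|\,du .
\]
Note that $E_{m,u}-x\in R^tB$ exactly when $x\in E_{m,u}+t$. By
\eqref{E:nested} we have $\nu_m(B)=1$ and, for $l\le m$,
\[
\nu_m\Bigl(\bigcup_{k\le l}R^{n_k}B\Bigr)
=\int_0^\infty\Bigl|\bigcup_{k\le l}(E_{m,u}+n_k)\Bigr|\,du
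\le\int_0^\infty|E_{m,\lambda u}|\,du=\frac1\lambda .
\]
We also have
\[
\nu_m(B\cap R^tB)=\int_0^\infty|E_{m,u}\cap(E_{m,u}+t)|\,du
=\sum_x\min\bigl(f_m(x),f_m(x-t)\bigr).
\]

Every compact subset of $Y$ is covered by finitely many translates of
$B$, so the $\nu_m$ are uniformly bounded on it. A subsequence therefore
converges vaguely to an $R$-invariant Radon measure $\nu$. Along this
subsequence, the measures of compact open sets converge. Thus
$\nu(B)=1$, and letting $l\to\infty$ after $m$ gives
\[
\nu\Bigl(\bigcup_kR^{n_k}B\Bigr)\le\frac1\lambda .
\]
By Lemma~\ref{L:weights}(2), for every $\varepsilon>0$ we have
$\nu(B\cap R^tB)\le\varepsilon$ for all $t$ outside a set of density
zero. Since $\nu(B\cap R^tB)\le1$ for all $t$, it follows that
\begin{equation}\label{E:null}
\lim_{L\to\infty}\frac1L\sum_{t=1}^L\nu(B\cap R^tB)=0 .
\end{equation}

By the mean ergodic theorem, \eqref{E:null} says that $1_B$ is
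orthogonal to every invariant function in $L^2(Y,\nu)$. So an invariant
set of finite measure meets $B$, and hence every translate of $B$, in a
set of measure zero. The translates cover $Y$, so $R$ is null.
\end{proof}

\begin{lemma}\label{L:random}
The random sequence of a wide lacunary scheme is almost surely thin.
\end{lemma}

\begin{proof}
Choose $\rho>1$ with $|I_j|\ge\rho^j$ for all large $j$. For $0<z<1$,
the number of $b\in\Z^j$ with $\sum_k|b_k|\le s$ is at most
\[
z^{-s}\sum_{b\in\Z^j}z^{\sum_k|b_k|}=z^{-s}\Bigl(\frac{1+z}{1-z}\Bigr)^j .
\]
Choose $z$ with $(1+z)/(1-z)\le\rho^{1/8}$, and then $\eta>0$ with
$z^{-\eta}\le\rho^{1/8}$. Fix an integer $c\ge0$. The number of
$(\eta,c)$-admissible sequences supported in $[1,j]$ is at most
$z^{-c}\rho^{j/4}$.

Let $b$ be admissible, and suppose that its last nonzero term is $b_j$,
with $j$ large. Given $n_1,\dots,n_{j-1}$, at most $2\rho^{j/2}+1$ values
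of $n_j$ satisfy
\begin{equation}\label{E:small}
\Bigl|\sum_{k\le j}b_kn_k\Bigr|\le\rho^{j/2}.
\end{equation}
So \eqref{E:small} has probability at most $3\rho^{-j/2}$, and the
probability that it holds for some such $b$ is at most
$3z^{-c}\rho^{-j/4}$. By the Borel--Cantelli lemma, almost surely there
is a $j_0$ such that \eqref{E:small} fails for every admissible $b$
whose last nonzero term has index $j>j_0$.

It follows that every element of $V(\eta,c)\cap[-L,L]$ comes from an
admissible sequence supported in $[1,j]$, where $j$ is the integer part
of $\max(j_0,2\log L/\log\rho)$. Hence
$|V(\eta,c)\cap[-L,L]|=O(L^{1/2})$. Almost surely this holds for all
integers $c\ge0$, and $V(\eta,c)$ increases with $c$.
\end{proof}

\begin{theorem}\label{T:main}
Let $(n_k)$ be the random sequence of a wide lacunary scheme $(I_k)$.
Almost surely, $(n_k)$ is a sequence of non-recurrence for a weakly
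mixing Poisson suspension. If $\max I_k\le\Lambda^k$ for some $\Lambda$,
then almost surely it is not a sequence of non-recurrence for any weakly
mixing Gaussian system.
\end{theorem}

\begin{proof}
The sequence $(n_k)$ is always lacunary. It is almost surely thin by
Lemma~\ref{L:random}, and therefore confined by
Proposition~\ref{P:thin}. The first statement now follows from
Proposition~\ref{P:confined}. The second follows from
Theorem~\ref{T:gaussian}.
\end{proof}

\begin{corollary}
For every lacunary sequence $(m_k)$ and every $\delta>0$, there are
integers $n_k\in[m_k,m_k+m_k^\delta]$ that form a sequence of
non-recurrence for a weakly mixing transformation.
\end{corollary}

\begin{proof}
We may assume that $\delta<1$. Apply Theorem~\ref{T:main} to the scheme
of Example~\ref{X:scheme}.
\end{proof}

Within the class $\cI$, the width hypothesis cannot be relaxed to any
subexponential rate. Suppose that $I_k=[2^k,2^k+\ell_k)\cap\Z$ is a
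lacunary scheme with $\ell_k\to\infty$. If $\liminf_k\ell_k^{1/k}>1$,
then by Theorem~\ref{T:main} its random sequence is almost surely a
sequence of non-recurrence for some member of $\cI$. If
$\ell_k^{1/k}\to1$, then by Corollary~\ref{C:examples} it is almost
surely a sequence of non-recurrence for no member of $\cI$.

\begin{thebibliography}{10}

\bibitem{BJLR}
V.~Bergelson, A.~del Junco, M.~Lema\'nczyk, and J.~Rosenblatt.
\newblock Rigidity and non-recurrence along sequences.
\newblock {\em Ergodic Theory Dynam. Systems}, 34:1464--1502, 2014.

\bibitem{CW}
A.~Connes and E.~J. Woods.
\newblock Hyperfinite von Neumann algebras and Poisson boundaries of time
dependent random walks.
\newblock {\em Pacific J. Math.}, 137:225--243, 1989.

\bibitem{dM}
B.~de~Mathan.
\newblock Numbers contravening a condition in density modulo 1.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 36:237--241, 1980.

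\bibitem{DFLP}
Y.~Derriennic, K.~Fr\c{a}czek, M.~Lema\'nczyk, and F.~Parreau.
\newblock Ergodic automorphisms whose weak closure of off-diagonal
measures consists of ergodic self-joinings.
\newblock {\em Colloq. Math.}, 110:81--115, 2008.

\bibitem{Gri}
S.~Grivaux.
\newblock Non-recurrence sets for weakly mixing linear dynamical systems.
\newblock {\em Ergodic Theory Dynam. Systems}, 34:132--152, 2014.

\bibitem{JKLSS}
J.~James, T.~Koberda, K.~Lindsey, C.~E. Silva, and P.~Speh.
\newblock Measurable sensitivity.
\newblock arXiv:math/0612480, 2006.

\bibitem{Jan}
S.~Janson.
\newblock {\em Gaussian Hilbert Spaces}.
\newblock Cambridge Univ. Press, Cambridge, 1997.

\bibitem{Kat}
Y.~Katznelson.
\newblock Chromatic numbers of Cayley graphs on $\Z$ and recurrence.
\newblock {\em Combinatorica}, 21:211--219, 2001.

\bibitem{Liu}
Z.~Liu.
\newblock Weak mixing and non-recurrence along finitely generated
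multiplicative semigroups of $\mathbb N$.
\newblock arXiv:2610.33710, 2026.

\bibitem{Mar}
G.~Maruyama.
\newblock Infinitely divisible processes.
\newblock {\em Theory Probab. Appl.}, 15:1--22, 1970.

\bibitem{Pol}
A.~D. Pollington.
\newblock On the density of sequence $\{n_k\xi\}$.
\newblock {\em Illinois J. Math.}, 23:511--515, 1979.

\bibitem{Roy}
E.~Roy.
\newblock Ergodic properties of Poissonian ID processes.
\newblock {\em Ann. Probab.}, 35:551--576, 2007.

\bibitem{Ruz}
I.~Z. Ruzsa.
\newblock Essential components.
\newblock {\em Proc. London Math. Soc. (3)}, 54:38--56, 1987.

\bibitem{Sim}
B.~Simon.
\newblock Ergodic semigroups of positivity preserving self-adjoint
operators.
\newblock {\em J. Funct. Anal.}, 12:335--339, 1973.

\bibitem{Sur}
D.~Surgailis.
\newblock On multiple Poisson stochastic integrals and associated Markov
semigroups.
\newblock {\em Probab. Math. Statist.}, 3:217--239, 1984.

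\end{thebibliography}

\end{document}
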